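\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\IS}{\textnormal{IS}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Independent sets in dense triangle-free graphs become easy near minimum degree $0.30n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1997 Brandt~\cite{Brandt} proved that the independence number of an
$n$-vertex triangle-free graph can be computed in polynomial time if the minimum
degree exceeds $n/3$, and that the problem is NP-hard at minimum degree
$(1-\eps)n/4$. We show that neither constant is the true threshold.

We identify an extremal constant $\tau$ such that, for triangle-free graphs of
minimum degree at least $cn$, finding a maximum independent set is NP-hard for
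every $c<\tau$ and takes polynomial time for every $c>\tau$. We prove that
\[0.2962\ldots=\frac{8}{27}\leq\tau\leq\frac{9-\sqrt{17}}{16}=0.3048\ldots~.\]
This gives $\tau$ to two decimal places; its exact value remains open. When the
triangle is replaced by a larger clique, or by any graph of chromatic number at
least four with a critical edge, we find the threshold exactly.
\end{abstract}

\section{Introduction}

We write $\alpha(G)$ for the independence number of a graph $G$, $\delta(G)$ for
its minimum degree, and $N(S)$ for the set of vertices with a neighbour in $S$.
An edge of $H$ is \emph{critical} if its deletion lowers $\chi(H)$. For a fixed
graph $H$ and a constant $c\geq0$, let $\IS(H,c)$ be the following problem: given
an $n$-vertex graph $G$ with no subgraph isomorphic to $H$ and with
$\delta(G)\geq cn$, find a maximum independent set of $G$.

Forbidding triangles does not by itself make the problem easier. This follows
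from an observation of Poljak~\cite{Poljak}.

\begin{theorem}\label{thm:poljak}
Let $L$ be odd, and obtain $Q$ from a graph $Q_0$ by replacing each edge with a
path of length $L$. Then $\alpha(Q)=\alpha(Q_0)+\frac{L-1}{2}e(Q_0)$. In
particular, for fixed $L$ it is NP-hard to compute $\alpha(Q)$.
\end{theorem}

A large minimum degree changes this. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}
proved the following.

\begin{theorem}
An $n$-vertex triangle-free graph $G$ with $\delta(G)>2n/5$ is bipartite.
\end{theorem}

In a bipartite graph, a maximum independent set can be read off from a maximum
matching. So $\IS(K_3,c)$ is solvable in polynomial time for $c>2/5$, and one is
led to ask where the complexity changes. Brandt~\cite{Brandt} confined the change
to the interval $[1/4,1/3]$.

\begin{theorem}\label{thm:brandt}
The independence number of an $n$-vertex triangle-free graph $G$ with
$\delta(G)>n/3$ can be computed in polynomial time. For every $\eps>0$, computing
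it is NP-hard for triangle-free graphs with $\delta(G)>(1-\eps)n/4$.
\end{theorem}

As far as we know, the complexity has not been determined for any $c$ strictly
between $1/4$ and $1/3$. The value $1/3$ is a natural candidate for the
threshold, because the structure theory of dense triangle-free graphs ends there.
Above it, Brandt and Thomass\'e~\cite{BT} described the graphs completely and
showed that they are $4$-colourable. Below it, a construction of Hajnal
(see~\cite{ES}) shows that even the chromatic number is unbounded. We shall see
that the threshold is governed by a different structure.

\begin{definition}
A \emph{frame} consists of a triangle-free graph $F$, a maximum independent set
$I$ of $F$, an odd integer $L\geq3$, and independent sets $X_t$
\textup{(}$t\in\mathbb{Z}_L$\textup{)} of $F-I$ such that
$X_t\cap X_{t+1}=\emptyset$ for every $t$. Its \emph{value} is
\[\frac{\min\{\delta(F),|X_0|,\ldots,|X_{L-1}|\}}{v(F)}~.\]
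Let $\tau$ be the supremum of the values of all frames.
\end{definition}

Our main result improves both halves of Theorem~\ref{thm:brandt}.

\begin{theorem}\label{thm:main}
The problem $\IS(K_3,c)$ is NP-hard for every $c<\tau$, and has a deterministic
polynomial-time algorithm for every $c>\tau$. Moreover,
\[\frac{8}{27}\leq\tau\leq\frac{9-\sqrt{17}}{16}~.\]
\end{theorem}

Thus the problem is NP-hard at minimum degree $0.296n$ and polynomial at minimum
degree $0.305n$. The first assertion turns the question of complexity into a
purely extremal one. We do not solve that extremal problem exactly, but our bounds
shrink the undecided interval from length $1/12$ to less than $0.009$. The
exponent in our running time depends on $c$. In the range $\delta(G)>n/3$
Brandt's algorithm, which is as fast as matrix multiplication, remains preferable.

The triangle is the most delicate case among cliques. For the others, the same
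algorithm gives an exact answer, which we prove in the appendix.

\begin{theorem}\label{thm:critical}
Let $H$ be a graph with a critical edge and with $\chi(H)=r+1\geq4$. Then
$\IS(H,c)$ is NP-hard for every $c<1-\frac{1}{r-1}$, and has a deterministic
polynomial-time algorithm for every $c>1-\frac{1}{r-1}$.
\end{theorem}

We close this section by constructing frames. The simplest example takes $F$ to
be a perfect matching on six vertices, $I$ to contain one end of each edge, and
$X_0,X_1,X_2$ to be the other three vertices. Replacing the matching by $K_{3,3}$
shows that large degrees are easy to arrange; the difficulty is to make the sets
$X_t$ large too. Neighbourhoods in $F$ are independent, so $|I|\geq\delta(F)$. A
frame with $L=3$ therefore has value at most $1/4$, and to do better we need a
longer cycle of overlapping sets.

We start from a weighted graph $W$, which is similar in spirit to H\"aggkvist's
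weighted Gr\"otzsch graph~\cite{Haggkvist}. Working in $\mathbb{Z}_7$, put
\[P=\{0,1,4\}~,\quad T_j=\{j,j+2,j+4\}~,\quad
\mathcal{T}=\{T_0,\ldots,T_6,\{2,5\},\{3,6\}\}~.\]
Take a $7$-cycle $b_0b_1\ldots b_6$. For each $j\in P$ add a vertex $p_j$ adjacent
to $b_j$, and add one further vertex $z$. Finally, for each $T\in\mathcal{T}$ add
a vertex $w_T$ with neighbourhood
\[\{b_j:j\in T\}\cup\{p_j:j\in P\setminus T\}\cup\{z\}~.\]
These neighbourhoods are independent, so $W$ is triangle-free. Give each $b_j$
weight $2$ and every other vertex weight $1$. The total weight is $14+3+1+9=27$.

We call the sets $T_j$ \emph{triples}. They are exactly the independent $3$-sets
of the $7$-cycle, and they have the following properties.
\begin{enumerate}
\item[(a)] Each index lies in three triples, and two distinct indices lie together
in at most two.
\item[(b)] Each triple is disjoint from exactly two triples.
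\item[(c)] Each triple meets both $P$ and $\mathbb{Z}_7\setminus P=\{2,3,5,6\}$.
\item[(d)] Two distinct elements of $P$ lie together in at most one triple.
\end{enumerate}

\emph{Every neighbourhood in $W$ has weight at least $8$.} The vertex $b_j$
receives $4$ from the cycle, $3$ from triples, and $1$ from exactly one of $p_j$,
$w_{\{2,5\}}$ and $w_{\{3,6\}}$. The vertex $p_j$ receives $2+6$, and $z$ receives
$9$. The vertex $w_T$ receives $4+3+1$ if $|T|=2$, and by~(c) at least $6+1+1$ if
$T$ is a triple.

\emph{Every independent set $A$ of $W$ has weight at most $9$.} Let
$J=\{j:b_j\in A\}$. Then $|J|\leq3$, with equality only if $J$ is a triple. If
$z\in A$, then $A$ contains no $w_T$, and its weight is at most
$2|J|+|P\setminus J|+1$, which is at most $9$ by~(c).

Suppose then that $z\notin A$, and that $A$ contains $k$ of the vertices $p_j$ and
$\ell$ of the vertices $w_T$. Its weight is $2|J|+k+\ell$. If $w_T\in A$, then $T$
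avoids $J$ and contains every $j$ with $p_j\in A$; in particular $T$ is a triple
when $k\geq1$.
\begin{itemize}
\item If $k=0$, then (a)--(c) give $\ell\leq9,6,5,3$ for $|J|=0,1,2,3$
respectively.
\item If $k=1$, then $\ell\leq3$ by~(a), and $\ell\leq2$ by~(b) when $|J|=3$.
\item If $k\geq2$, then $k+\ell\leq3$ by (c) and~(d).
\end{itemize}
In each case the weight is at most $9$.

For $N\geq2$, obtain $F$ from $W$ by replacing each vertex of weight $\omega$ with
$\omega N$ independent copies, and each edge with a complete bipartite graph. Then
$F$ is triangle-free, $v(F)=27N$ and $\delta(F)\geq8N$. The set $I$ of the $9N$
copies of the vertices $w_T$ is a maximum independent set.

It remains to find the sets $X_t$. For each $u\in\{p_0,p_1,p_4,z\}$ fix a set
$u^*$ of $N-1$ copies of $u$, and define pairs $M_t$ by the following table.
\[\begin{array}{c|ccccccc}
t&0&1&2&3&4&5&6\\ \hline
T_t&0,2,4&1,3,5&2,4,6&3,5,0&4,6,1&5,0,2&6,1,3\\
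M_t&p_1,z&p_0,p_4&p_0,p_1&p_1,p_4&p_0,z&p_1,p_4&p_0,p_4
\end{array}\]
Let $Y_t$ consist of all copies of $b_j$ for $j\in T_t$, together with $u^*$ for
$u\in M_t$. This is an independent set of $F-I$ of size $8N-2$. For
$t\in\{0,3,4,6\}$ the sets $Y_t$ and $Y_{t+1}$ are disjoint. For $t=1,2,5$ they
intersect in $p^*$, where $p=p_0,p_1,p_4$ respectively, and neither contains a
copy of $z$.

We use the copies of $z$ to bridge these three places. Arrange the $N-1$ vertices
of $p^*$ and the $N$ copies of $z$ around a circle so that $p^*$ is an arc. Let
$A_i$ be this arc rotated by $i(N-1)$ positions. Then
$A_i\cap A_{i+1}=\emptyset$ and $A_0=A_{2N-1}=p^*$. For $0\leq i\leq2N-1$ take the
set
\[(Y_t\setminus p^*)\cup A_i\quad\text{if $i$ is even,}\qquad
(Y_{t+1}\setminus p^*)\cup A_i\quad\text{if $i$ is odd.}\]
These sets have size $8N-2$, and they are independent because the copies of $z$
are isolated in $F-I$. Consecutive sets are disjoint, and the sequence leads from
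$Y_t$ to $Y_{t+1}$ in $2N-1$ steps. Altogether we obtain a cyclic sequence of odd
length $4+3(2N-1)$, and hence a frame of value $(8N-2)/(27N)$. Letting
$N\to\infty$ gives
\begin{equation}\label{eq:lower}
\tau\geq\frac{8}{27}~.
\end{equation}

\section{Finding maximum independent sets}

For an independent set $I$ of an $n$-vertex graph $G$ and $0<\eps<1$, let
\[C_\eps(I)=\{v\in V(G):|N(v)\cap I|<\eps n\}~.\]
This set contains $I$. In this section we show how to list polynomially many
vertex sets, one of which lies between $I$ and $C_\eps(I)$, without knowing $I$.
The ingredients are known. Trying all possibilities on logarithmically many
vertices of a dense graph goes back to Edwards~\cite{Edwards} and to Arora, Karger
and Karpinski~\cite{AKK}. Enclosing an independent set in a set determined by a
few of its elements is the container idea of Kleitman and Winston~\cite{KW}, which
Zamir~\cite{Zamir} has applied to algorithms.

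To avoid randomness we use two standard facts. Call a $d$-regular multigraph a
\emph{$\lambda$-expander} if all eigenvalues of its adjacency matrix other than
the first have absolute value at most $\lambda d$.

First, for every $\lambda>0$ there is $d$ such that, for every $m$, a $d$-regular
$\lambda$-expander on $m^2$ vertices can be built in time polynomial in $m$. One
may take a fixed power of the Margulis--Gabber--Galil graph;
see~\cite[Section~8]{HLW}.

Second, suppose that $B$ contains a fraction $\beta$ of the vertices of a
$\lambda$-expander. Then a random walk of $s$ steps from a uniformly random vertex
stays inside $B$ with probability at most $(\beta+\lambda)^s$. This is the expander
walk bound originating with Ajtai, Koml\'os and Szemer\'edi~\cite{AKS};
see~\cite[Theorem~3.6]{HLW}.

\begin{lemma}\label{lem:list}
For each $0<\eps<1$ there is a deterministic polynomial-time algorithm which, given
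a graph $G$, outputs a family $\mathcal{C}$ of vertex sets with the following
property. For every independent set $I$ of $G$, some $C\in\mathcal{C}$ satisfies
$I\subseteq C\subseteq C_\eps(I)$.
\end{lemma}

\begin{proof}
Let $n=v(G)$. Build a $d$-regular $(\eps/8)$-expander on
$\lceil\sqrt n\rceil^2\leq4n$ vertices, where $d=d(\eps)$, and identify $n$ of its
vertices with $V(G)$. Put $s=\lceil8\eps^{-1}\ln n\rceil+1$. For each walk of $s$
steps in the expander, and each set $S\subseteq V(G)$ of vertices visited by that
walk, place $V(G)\setminus N_G(S)$ in $\mathcal{C}$. This produces at most
$4n\,d^s2^{s+1}$ sets, a number polynomial in $n$.

Fix an independent set $I$. If $v\notin C_\eps(I)$, then $N_G(v)\cap I$ contains at
least an $\eps/4$ fraction of the vertices of the expander. A random walk misses
it with probability at most $(1-\eps/8)^s<1/n$. So some walk meets $N_G(v)\cap I$
for every $v\notin C_\eps(I)$. Let $S$ be the set of vertices of $I$ on this walk.
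Then $N_G(S)$ avoids $I$ and contains every vertex outside $C_\eps(I)$.
\end{proof}

\begin{corollary}\label{cor:alg}
For each $0<\eps<1$ there is a deterministic polynomial-time algorithm which finds
a maximum independent set of $G$ whenever $G[C_\eps(I)]$ is bipartite for some
maximum independent set $I$.
\end{corollary}

\begin{proof}
Take $\mathcal{C}$ from Lemma~\ref{lem:list}. For each $C\in\mathcal{C}$ such that
$G[C]$ is bipartite, compute a maximum independent set of $G[C]$, and return the
largest set found. One of the sets $C$ examined contains $I$.
\end{proof}

Note that the algorithm needs no information about the structure of $G$ outside
$C_\eps(I)$. This is why it can work below minimum degree $n/3$.

\section{Proof of Theorem~\ref{thm:main}}

The main step towards the upper bound on $\tau$ is to show that, in a frame of
large value, $F-I$ has few edges. Think of $(X_t,X_{t+1})$ as a proper
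$2$-colouring of all but a few vertices of $F-I$. Because $L$ is odd, one circuit
of the frame exchanges the two colours. When a vertex first takes its new colour,
all its neighbours which have not yet changed must be uncoloured, so there are few
of them. Passing to the bipartite double cover lets us treat the initially
uncoloured vertices in the same way, at no extra cost.

\begin{lemma}\label{lem:edges}
Let $R$ be a graph, let $L$ be odd, and let $k$ be an integer with
$0\leq k\leq v(R)$. Suppose that $X_t$ \textup{(}$t\in\mathbb{Z}_L$\textup{)} are
independent sets of $R$ with
\[X_t\cap X_{t+1}=\emptyset\quad\text{and}\quad|X_t\cup X_{t+1}|\geq v(R)-k\]
for every $t$. Then $e(R)\leq k\,v(R)$.
\end{lemma}

Equality holds for a balanced blow-up of an odd cycle with parts of size $k$.

\begin{proof}
Extend the sequence $X_t$ periodically to all integers $t\geq0$. Let $R'$ be the
bipartite graph on $V(R)\times\mathbb{Z}_2$ in which $(x,i)$ is adjacent to
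$(y,i+1)$ whenever $xy\in E(R)$. Define
\[f(x,i)=\min\{t\geq0:x\in X_t\text{ and }t\equiv i\!\!\pmod 2\}~,\]
with $f(x,i)=\infty$ if there is no such $t$. Since $X_{t+L}=X_t$ and $L$ is odd,
$f(x,i)=\infty$ only if $x$ lies in none of the sets $X_t$. Let $U$ be the set of
vertices of $R'$ with $f\geq2$. Its complement is
$(X_0\times\{0\})\cup(X_1\times\{1\})$, so
\[|U|=2v(R)-|X_0|-|X_1|\leq v(R)+k~.\]

We claim that $e(R)\leq e(R'[U])$. An edge $xy$ of $R$ has two lifts in $R'$. If
the lift $(x,0)(y,1)$ is not inside $U$, then $x\in X_0$ or $y\in X_1$. If the lift
$(x,1)(y,0)$ is not inside $U$, then $x\in X_1$ or $y\in X_0$. These two statements
cannot both hold, since $X_0$ and $X_1$ are disjoint independent sets. This proves
the claim.

Order $U$ by non-decreasing $f$. We show that every $(x,i)\in U$ has at most $k$
later neighbours. Let $(y,i+1)$ be one, and put $t=f(x,i)$. If $t$ is finite, then
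$y\notin X_t$ because $x\in X_t$, and $y\notin X_{t-1}$ because $f(y,i+1)\geq t$.
At most $k$ vertices $y$ lie outside $X_{t-1}\cup X_t$. If $t=\infty$, then
$f(y,i+1)=\infty$ too, so $y\notin X_0\cup X_1$, and again there are at most $k$
choices.

A bipartite graph on at most $2k$ vertices has at most $k^2$ edges. If $|U|<2k$,
this gives $e(R'[U])\leq k^2\leq k\,v(R)$. Otherwise we apply it to the last $2k$
vertices of $U$, and count every other edge at its earlier end. We obtain
\[e(R'[U])\leq k(|U|-2k)+k^2=k(|U|-k)\leq k\,v(R)~.\qedhere\]
\end{proof}

The vertices of $F-I$ must make up the rest of their degree in $I$, and the
maximality of $I$ limits how many edges $I$ can receive.

\begin{lemma}\label{lem:upper}
Every frame has value at most $(9-\sqrt{17})/16$.
\end{lemma}

\begin{proof}
Consider a frame of value $c$ whose graph $F$ has $n$ vertices, and write
$|I|=an$. We may assume that $c>3/10$. Since $F$ is triangle-free and $I$ is
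maximum, every vertex has degree at most $an$. As $I$, $X_0$ and $X_1$ are
pairwise disjoint, we conclude that
\[c\leq a\leq1-2c<\frac25~.\]

Lemma~\ref{lem:edges} applies to $R=F-I$ with the integer $k=(1-a-2c)n$. At most
$a^2n^2$ edges meet $I$. Summing the degrees in $F$ of the vertices of $R$
therefore gives
\[c(1-a)n^2\leq2e(R)+a^2n^2\leq2(1-a-2c)(1-a)n^2+a^2n^2~.\]
After division by $(1-a)n^2$ this becomes
\begin{equation}\label{eq:g}
5c\leq g(a)~,\qquad\text{where}\quad g(a)=1-3a+\frac{1}{1-a}~.
\end{equation}
On $[0,2/5]$ we have $g'(a)=(1-a)^{-2}-3<0$. Hence $5c\leq g(c)$, which rearranges
to $8c^2-9c+2\geq0$. The roots of this quadratic are $(9\pm\sqrt{17})/16$. Since
$c<2/5$, it follows that $c$ is at most the smaller root.
\end{proof}

It remains to show that frames determine the complexity. For hardness we use the
familiar device of attaching a small hard instance to a large dense graph, as
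in~\cite{Edwards}. A frame specifies how to attach it.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\tau$ are~\eqref{eq:lower} and Lemma~\ref{lem:upper}.

Suppose that $c>\tau$, and choose $0<\eps<1$ with $c-\eps>\tau$. Let $G$ be an
$n$-vertex triangle-free graph with $\delta(G)\geq cn$, and let $I$ be a maximum
independent set. Suppose that $G[C_\eps(I)]$ contains an odd cycle
$v_0v_1\ldots v_{L-1}$, and put $X_t=N(v_t)\setminus I$. Each $X_t$ has more than
$(c-\eps)n$ vertices. Because $G$ has no triangle, each $X_t$ is independent and
$X_t\cap X_{t+1}=\emptyset$. This is a frame of value greater than $\tau$, which is
impossible. So $G[C_\eps(I)]$ is bipartite, and Corollary~\ref{cor:alg} solves
$\IS(K_3,c)$ in polynomial time.

Now suppose that $c<\tau$. Fix a frame $(F,I,X_0,\ldots,X_{L-1})$ of value
$c_0>c$. Given an arbitrary graph $Q_0$, let $Q$ be its subdivision from
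Theorem~\ref{thm:poljak}. Then $Q$ is triangle-free. Define
$h:V(Q)\to\mathbb{Z}_L$ by giving each vertex of $Q_0$ the label $0$, and labelling
the inner vertices of each subdividing path $1,\ldots,L-1$ in order. The labels of
adjacent vertices differ by $\pm1$.

Put $N=\lceil v(Q)/(c_0-c)\rceil$, and let $F'$ be the blow-up of $F$ with $N$
copies of each vertex. Form $G$ from the disjoint union of $F'$ and $Q$ by joining
each $u\in V(Q)$ to all copies of the vertices of $X_{h(u)}$. This takes polynomial
time.

No triangle of $G$ lies within $F'$ or within $Q$. None has exactly one vertex in
$Q$, since the sets $X_t$ are independent. None has exactly two, since consecutive
sets $X_t$ are disjoint. So $G$ is triangle-free. By the choice of $N$,
\[\delta(G)\geq c_0N\,v(F)\geq c\big(N\,v(F)+v(Q)\big)=c\,v(G)~.\]
Finally, the copies of the vertices of $I$ form a maximum independent set of $F'$
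with no neighbour in $Q$. Therefore $\alpha(G)=N|I|+\alpha(Q)$, and
Theorem~\ref{thm:poljak} shows that $\IS(K_3,c)$ is NP-hard.
\end{proof}

\section{Concluding remarks}

The obvious remaining problem is to evaluate $\tau$. Is $\tau=8/27$? By
Theorem~\ref{thm:main}, no further algorithmic work is needed: a single frame of
larger value would extend the hardness result, and any improvement of
Lemma~\ref{lem:upper} would extend the range of the algorithm.

Our upper bound uses the maximality of $I$ only to bound degrees, so there may be
room to improve it. It is weakest when the independence number is close to the
minimum degree. For frames with $|I|\geq v(F)/3$, a class which includes our
construction, inequality~\eqref{eq:g} already shows that the value is at most
$3/10$.

We have also not decided the complexity at $c=\tau$ itself. Finally, it would be
natural to look for the thresholds of the other $3$-chromatic graphs with a
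critical edge, starting with $C_5$. The formula of Theorem~\ref{thm:critical}
would give $0$ for these graphs, and the triangle shows that it does not extend to
them.

\appendix
\section{Graphs with a critical edge}

Here we prove Theorem~\ref{thm:critical}. We use the following theorem of
Erd\H{o}s~\cite{Erdos} to find $H$ around an edge lying in many cliques, much as
Alon and Sudakov~\cite{AS} and Allen~\cite{Allen} do in their work on dense
$H$-free graphs.

\begin{theorem}\label{thm:erdos}
Fix positive integers $r$ and $h$, and $\zeta>0$. If $V$ is a sufficiently large
finite set, then every subset of $V^r$ of size at least $\zeta|V|^r$ contains a
product $A_1\times\cdots\times A_r$ with $|A_1|=\cdots=|A_r|=h$.
\end{theorem}

The \emph{codegree} of two vertices is their number of common neighbours. Our plan
is to find a large independent set next to an edge of maximum codegree. An edge
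inside $C_{\eps/2}(I)$ would then have a still larger codegree.

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Let $c=1-\frac1{r-1}+\eps$, where we may assume $0<\eps<1$. Let $G$ be an
$n$-vertex $H$-free graph with $\delta(G)\geq cn$. Graphs of bounded order can be
handled by exhaustive search, so we assume that $n$ is large. Put
$m=n-\delta(G)$. Since $r\geq3$, we have $n-(r-1)m\geq2\eps n$. In particular, any
set of at most $r-1$ vertices has at least $2\eps n$ common neighbours.

If two vertices each have at most $\eps n/2$ neighbours in a set $B$, then counting
their neighbours outside $B$ shows that their codegree is at least
\begin{equation}\label{eq:codeg}
2\left(n-m-\frac{\eps n}2\right)-(n-|B|)\geq|B|+(r-3)m+\eps n~.
\end{equation}

Let $uv$ be an edge whose codegree $b$ is as large as possible. There are at least
$(2\eps n)^{r-3}$ sequences $x_1,\ldots,x_{r-3}$ which extend $uv$ to a clique
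(when $r=3$, just the empty sequence). The common neighbourhood $B$ of any such
clique has $|B|\geq b-(r-3)m$.

Suppose that each of these sets $B$ spans at least $\eps^2n^2/8$ edges. Extend each
sequence by an edge $x_{r-2}x_{r-1}$ of $G[B]$, and then by a common neighbour
$x_r$ of $x_1,\ldots,x_{r-1}$. This gives at least $(2\eps)^{r-2}\eps^2n^r/8$
ordered $r$-cliques whose first $r-1$ vertices are adjacent to both $u$ and $v$.
Apply Theorem~\ref{thm:erdos} with $h=v(H)$. The sets
$A_1,\ldots,A_{r-1},A_r\cup\{u,v\}$ are the parts of a complete $r$-partite
subgraph, and the last part contains the edge $uv$. As $H$ has a critical edge, we
have found a copy of $H$, which is a contradiction.

So some $B$ spans fewer than $\eps^2n^2/8$ edges. Fewer than $\eps n/2$ of its
vertices have more than $\eps n/2$ neighbours in $B$. By~\eqref{eq:codeg}, any two
of the other vertices of $B$ have codegree at least $b+\eps n$, so they are not
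adjacent. Hence
\[\alpha(G)\geq b-(r-3)m-\frac{\eps n}2~.\]
Now let $I$ be a maximum independent set, and apply~\eqref{eq:codeg} with $I$ in
place of $B$. Any two vertices of $C_{\eps/2}(I)$ have codegree at least
$b+\eps n/2$. Thus $C_{\eps/2}(I)$ is independent, and Corollary~\ref{cor:alg}
solves $\IS(H,c)$ in polynomial time.

Finally, let $c<1-\frac1{r-1}$. Take $Q$ as in Theorem~\ref{thm:poljak} with a
fixed odd $L>v(H)$, so that any $v(H)$ vertices of $Q$ induce a forest. Start from
the complete $(r-1)$-partite graph with $r-2$ parts of size $N$ and one part of
size $N+v(Q)$, and form $G$ by placing $Q$ inside the largest part. Any $v(H)$
vertices of $G$ induce an $r$-colourable graph, so $G$ is $H$-free. We have
$\delta(G)\geq(r-2)N$ and $v(G)=(r-1)N+v(Q)$. Hence $\delta(G)\geq c\,v(G)$ when
$N$ is a large enough constant multiple of $v(Q)$. Since
$\alpha(G)=N+\alpha(Q)$, the problem $\IS(H,c)$ is NP-hard.
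\end{proof}

\end{document}
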